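# The Value of Greed: Optimal Sampling, Redundancy, and the Constant π

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much adaptive index selection can accelerate coordinate descent and the Kaczmarz method on linear systems. We compare arbitrary selection rules, including rules that know the solution, with independent sampling from one fixed distribution. For coordinate descent, the speedup in the guaranteed linear rate is at most $\pi$ in the limit of slow convergence, whatever the dimension. The Gauss–Southwell rule attains this constant. For $m$ equations in $n$ unknowns, the largest speedup at constant accuracy has order $\min\{n,\log(m-n+2)\}$. For Gaussian systems, the speedup over uniform sampling has order $\log(2m/n)$. In particular it is bounded when $m$ is proportional to $n$, contrary to a predicted gain of $\log m$.

## 1 Introduction

Coordinate descent and the Kaczmarz method are among the oldest solvers for linear systems, and their cheap iterations keep them in wide use. Each iteration corrects one unknown or one equation, so the method depends on how that index is chosen. The Gauss–Southwell rule takes the largest residual. Randomized methods draw the index from a fixed distribution [9, 13, 23], which avoids computing the other residuals. Many adaptive schemes lie between the two [8, 19, 22]. A basic question about all of them has remained open: *how many iterations can be saved by looking at the current error?*

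The usual approach compares the progress guaranteed in one step. It shows that greedy selection is never worse than random selection, and that it can beat uniform sampling by a factor as large as the dimension [8, 10, 16, 17]. This led Stich, Raj and Jaggi [22] to ask whether greedy speed can be had at the cost of random steps. One-step estimates cannot decide the matter. They underestimate the speed of both methods, and they do not constrain a rule that plans ahead. Gower et al. [8] identify this dependence on the future as the obstacle to finding optimal adaptive rules.

A second approach takes a Gaussian matrix and treats the error as independent of most rows. The largest of $m$ squared residuals then exceeds their mean by a factor of order $\log m$, and Haddock and Needell [11] suggested that greedy selection gains this factor. But the algorithm removes exactly the large residuals on which that prediction rests.

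We answer the question for exact steps on linear systems. For every positive definite matrix there is a *fixed* sampling distribution, independent of the right-hand side and the starting point, whose speed is within a universal constant of that of any rule. We find this constant, and we show how the answer changes when the equations are redundant.

**Notation.** Logarithms are natural. The letters $c,C$ denote positive constants, absolute unless a dependence is shown. We write $a\asymp b$ when $cb\le a\le Cb$. For $q\in(0,1)$ we set
$$\phi(q)=\frac{1+q}{2(1-q)}\log\frac1q .$$
Then $\phi\ge1$, $\phi(q)\to1$ as $q\to1$, $\phi(1/2)<1.04$ and $\phi(1/10)<1.41$.

### 1.1 Problem setting

In all the methods we consider, the error $e_k=x_k-x^\star$ satisfies
$$e_{k+1}=(I-P_{i_k})e_k,\qquad i_k\in\{1,\dots,m\}. \tag{1}$$

**Assumption 1.1 (Subspaces).** The maps $P_1,\dots,P_m$ are nonzero orthogonal projections on a real inner product space of dimension $n$, and their ranges span the space.

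We call $r=\sum_i\operatorname{rank}P_i-n\ge0$ the *redundancy*.

A *rule* assigns to each $e_0$ a sequence of indices, possibly at random. It may use the solution and unlimited computation. The *complexity* of a rule at accuracy $q$ is the least $k$ such that
$$\mathbb E\|e_k\|^2\le q^2\|e_0\|^2\quad\text{for every }e_0 .$$
We compare the following quantities.

- $T_{\rm opt}(q)$ is the least complexity of any rule.
- $T_{\rm GS}(q)$ is the complexity of the Gauss–Southwell rule $i_k\in\arg\max_i\|P_ie_k\|$, with ties broken in the worst way.
- $T_p(q)$ is the complexity of independent sampling from a probability vector $p$. We write $T_{\rm unif}$ when $p$ is uniform, and $T_{\rm rand}=\min_pT_p$.

**Example 1: Coordinate descent.** Let $f(x)=\frac12x^THx-b^Tx$ with $H\succ0$, and use the inner product given by $H$. Exact minimization along coordinate $i$ has the form (1), with $\|e\|^2=2(f(x)-f(x^\star))$ and $\|P_ie\|^2=(\partial_if(x))^2/H_{ii}$. Here $r=0$. The same holds for disjoint blocks of coordinates.

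**Example 2: The Kaczmarz method.** For a consistent $m\times n$ system of rank $n$, let $P_i$ project onto the $i$-th row. Here $r=m-n$, and the greedy rule is Motzkin's method. When $m=n$, this is Example 1 with $H$ the Gram matrix of the rows.

**Example 3: Overlapping blocks.** Multiplicative Schwarz methods [10] and sketch-and-project methods with finitely many sketches [8, 9] also have the form (1).

### 1.2 Main contributions

**Without redundancy, adaptivity is worth a factor $\pi$.** Our first result covers coordinate descent, block coordinate descent and square linear systems.

**Theorem 1.1 (Speedup without redundancy).** *Let $q,\delta\in(0,1)$.*

*(a) If $r=0$, then*
$$T_{\rm rand}(q)\le(1+\delta)\,\pi\,\phi(q)\,T_{\rm opt}(q)+C(q,\delta)\,m, \tag{2}$$
$$T_{\rm rand}(q)\le2\pi\,\phi(q)\,T_{\rm opt}(q)+1. \tag{3}$$

*(b) There is a sequence of nonsingular square systems, all of one size, along which $T_{\rm GS}(q)\to\infty$ and $\liminf T_{\rm rand}(q)/T_{\rm GS}(q)\ge\pi-\delta$.*

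The additive term in (2) is a bounded number of passes over the data. Apart from this term, the best constant for halving the error lies between $\pi$ and $1.04\pi$. The logarithmic growth of $\phi$ is necessary in (3): on an orthonormal system the greedy rule stops after $n$ steps, while independent sampling needs order $n\log(1/q)$.

For linear rates the constant is exact. Say that a rule has *rate $\gamma$ with prefactor $K$* if $(\mathbb E\|e_k\|^2)^{1/2}\le Ke^{-\gamma k}\|e_0\|$ for all $k$ and $e_0$.

**Corollary 1.1 (Linear rates).** *For each $\delta>0$ there is $\delta'>0$ with the following property. Suppose $r=0$ and some rule has rate $\gamma\le\delta'/m$ with prefactor $1+\delta'$. Then independent sampling from some distribution has rate $\gamma/(\pi+\delta)$ with prefactor $1+\delta$. No smaller constant can replace $\pi$, even if the given rule is Gauss–Southwell.*

So the dimension-dependent advantage of greedy over uniform selection is entirely an importance sampling effect.

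**Redundancy sets the value of adaptivity.** For overdetermined systems the speedup is unbounded, but only logarithmic in the number of *excess* equations.

**Theorem 1.2 (Speedup with redundancy).** *Under Assumption 1.1, $T_{\rm GS}(q)\le4\phi(q)T_{\rm opt}(q)+1$ and*
$$T_{\rm rand}(q)\le C\phi(q)\min\{n,\ \log(2m),\ \log(2r+2)\}\;T_{\rm opt}(q).$$
*Conversely, for all $m\ge n$ there is an $m\times n$ system on which the Kaczmarz method satisfies*
$$T_{\rm rand}(1/2)\ge c\min\{n,\ \log(m-n+2)\}\;T_{\rm GS}(1/2).$$

**Average-case speedup.** For Gaussian systems, uniform sampling is already within a factor of order $\log(2m/n)$ of every rule (Theorem 3.1). Table 1 collects the results.

| Systems | Baseline | Largest speedup |
|---|---|---|
| No redundancy, slow convergence | best fixed distribution | $\pi$ |
| Worst $m\times n$ system | best fixed distribution | $\asymp\min\{n,\log(m-n+2)\}$ |
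| Gaussian $m\times n$ system | uniform distribution | $\asymp\log(2m/n)$ |

*Table 1: Speedup available from adaptive selection. The first row refers to linear rates and the others to halving the error. The Gauss–Southwell rule attains each entry.*

**Related work.**

*Greedy and adaptive selection.* The closest works are those of Nutini et al. [16, 17] and Gower et al. [8]. They identify the one-step constant $\mu$ of the greedy rule, defined in (4) below, and show that it dominates the one-step constants of random selection. Our results give the converse, for whole trajectories and all rules. Stich et al. [22] construct particular quadratics on which greedy and uniform steps make comparable progress. The distribution with the best one-step constant solves a semidefinite program, as observed in [1, 9].

*Semidefinite relaxations.* The factor $\pi/2$ in Proposition 2.1, and the example showing that it is sharp, are forms of the little Grothendieck inequality [15, 20]. The bound $\log(2m)$ is Gaussian rounding, as in [14]. Grothendieck's theorem was extended to quotients of $L_1$ by reflexive subspaces by Kislyakov and Pisier; see [20]. Our bound $\log(2r+2)$ is a quantitative relative of that extension, and we prove it directly.

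*Multi-step estimates.* The Cauchy–Schwarz argument in Lemma 2.1 is close to the quantum union bound for a fixed product of projections [4]. Inequality (A.1) is a one-sided, finite-dimensional counterpart of the Volterra equation of Paquette et al. [18], which splits the loss of stochastic gradient descent into a mean term and a convolution.

## 2 Speed of a rule: reduction to two geometric constants

This section gives the steps behind Theorems 1.1 and 1.2. The proofs are in Appendices A–C. Define
$$\mu=\min_{\|x\|=1}\max_i\|P_ix\|^2,\qquad \lambda(p)=\lambda_{\min}\Big(\sum_ip_iP_i\Big),\qquad\lambda_*=\max_p\lambda(p). \tag{4}$$
Clearly $0<\lambda_*\le\mu\le1$.

**Step 1: A lower bound for every rule.** There is a direction that every subspace sees only weakly. Moving along it takes a long path, while the squared step lengths sum to at most $\|e_0\|^2$.

**Lemma 2.1.** *For $q\in(0,1)$,*
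$$\frac{1-q}{1+q}\cdot\frac1\mu\le T_{\rm opt}(q)\le T_{\rm GS}(q)\le\Big\lceil\frac{2\log(1/q)}\mu\Big\rceil .$$

**Step 2: The true speed of random selection.** The one-step bound for independent sampling loses a factor of two on slowly converging problems. The sampling noise dies out within a few passes, so the error decays as fast as its mean.

**Lemma 2.2.** *Let $\lambda=\lambda(p)>0$ and $q,\delta\in(0,1)$. Then*
$$\frac{\log(1/q)}{-\log(1-\lambda)}\le T_p(q)\le\Big\lceil\frac{2\log(1/q)}\lambda\Big\rceil .$$
*If $p_{\min}=\min_ip_i>0$, then also*
$$T_p(q)\le(1+\delta)\frac{\log(1/q)}{\lambda}+\frac{C(q,\delta)}{p_{\min}} .$$

**Step 3: Comparing the constants.** What remains for the upper bounds is a question of convex geometry.

**Proposition 2.1.** *If $r=0$, then $\mu\le\frac\pi2\lambda_*$. In general,*
$$\mu/\lambda_*\le\min\{n,\ 4\log(2m),\ C\log(2r+2)\}.$$

**Step 4: Making the greedy rule optimal.** As $q\to1$, the two sides of Lemma 2.1 differ by a factor of four. To reach $\pi$ we need systems on which the greedy rule meets the lower bound from every starting point.

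We take a system with $\mu/\lambda_*$ close to $\pi/2$ and replace each row by two almost collinear rows. Alternating within a pair doubles the residual seen by the greedy rule. The difficulty is that a pair can hide half of its residual and be passed over. We shear the pairs so that any small change in the error exposes them, and then identify the limiting dynamics.

**Proposition 2.2.** *For each $\delta>0$ there are numbers $\mu_0,\lambda_0>0$ with $2\mu_0/\lambda_0\ge\pi-\delta$, and nonsingular square systems of one size indexed by $\varepsilon\to0$, such that*
$$\lambda_*\le\varepsilon^2\lambda_0\qquad\text{and}\qquad\limsup_{\varepsilon\to0}\varepsilon^2T_{\rm GS}(q)\le\frac{\log(1/q)}{2\mu_0}\quad\text{for all }q\in(0,1).$$

## 3 Explicit speedups for Gaussian systems

We now apply the Kaczmarz method to an $m\times n$ matrix $G$ with independent standard normal entries. The baseline is uniform sampling, so no distribution has to be computed.

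**Theorem 3.1 (Gaussian systems).** *Let $n\le m\le e^{cn}$.*

*(a) With probability at least $1-Ce^{-cn}$,*
$$c\log\frac{2m}n\le\frac{T_{\rm unif}(1/2)}{T_{\rm GS}(1/2)}\le\frac{T_{\rm unif}(1/2)}{T_{\rm opt}(1/2)}\le C\log\frac{2m}n .$$

*(b) If $m=n$, then for fixed $q,\delta\in(0,1)$ we have $T_{\rm unif}(q)\le(1+\delta)\pi\phi(q)T_{\rm opt}(q)$ with probability tending to one as $n\to\infty$.*

*(c) If $e_0\ne0$ is independent of $G$, then with probability at least $1-Ce^{-cn}$ no sequence of fewer than $cn/\log(2m/n)$ steps halves the error.*

Take $m=2n$. A lasting gain of $\log m$, as suggested in [11], would halve the error in $O(n/\log n)$ steps. Part (c), which is a standard counting argument from sparse approximation, excludes this for a typical start. Parts (a) and (b) also cover square and nearly square systems, where convergence takes many passes and counting gives no such bound.

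**Conclusion and future work.** On linear systems, almost all the benefit of adaptive selection can be obtained from one fixed distribution. Our results count iterations. The distribution can be reused for every right-hand side, but computing it may cost more than a single solve. For fixed $q$, we have not located the best constant in (2) within $[\pi,\pi\phi(q)]$. Relaxed steps and nonquadratic objectives are also outside the present analysis.

## References

[1] L. Dai, M. Soltanalian and K. Pelckmans. On the randomized Kaczmarz algorithm. *IEEE Signal Process. Lett.* 21, 2014.

[2] K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces* I, 2001.

[3] S. Szarek. On Kashin's almost Euclidean orthogonal decomposition of $\ell_1^n$. *Bull. Acad. Polon. Sci.* 26, 1978.

[4] J. Gao. Quantum union bounds for sequential projective measurements. *Phys. Rev. A* 92, 2015.

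[5] E. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. *Math. USSR Sb.* 64, 1989.

[6] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62, 1967.

[7] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[8] R. Gower, D. Molitor, J. Moorman and D. Needell. Adaptive sketch-and-project methods for solving linear systems. arXiv:1909.03604.

[9] R. Gower and P. Richtárik. Randomized iterative methods for linear systems. *SIAM J. Matrix Anal. Appl.* 36, 2015.

[10] M. Griebel and P. Oswald. Greedy and randomized versions of the multiplicative Schwarz method. *Linear Algebra Appl.* 437, 2012.

[11] J. Haddock and D. Needell. On Motzkin's method for inconsistent linear systems. *BIT* 59, 2019.

[12] B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. *Math. USSR Izv.* 11, 1977.

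[13] D. Leventhal and A. Lewis. Randomized methods for linear constraints: convergence rates and conditioning. *Math. Oper. Res.* 35, 2010.

[14] A. Nemirovski, C. Roos and T. Terlaky. On maximization of quadratic form over intersection of ellipsoids with common center. *Math. Program.* 86, 1999.

[15] Yu. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.* 9, 1998.

[16] J. Nutini, M. Schmidt, I. Laradji, M. Friedlander and H. Koepke. Coordinate descent converges faster with the Gauss–Southwell rule than random selection. *ICML*, 2015.

[17] J. Nutini, B. Sepehry, I. Laradji, M. Schmidt, H. Koepke and A. Virani. Convergence rates for greedy Kaczmarz algorithms, and faster randomized Kaczmarz rules using the orthogonality graph. *UAI*, 2016.

[18] C. Paquette, K. Lee, F. Pedregosa and E. Paquette. SGD in the large: average-case analysis, asymptotics, and stepsize criticality. arXiv:2102.04396.

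[19] D. Perekrestenko, V. Cevher and M. Jaggi. Faster coordinate descent via adaptive importance sampling. arXiv:1703.02518.

[20] G. Pisier. *Factorization of Linear Operators and Geometry of Banach Spaces*. CBMS 60, 1986.

[21] P. Wojtaszczyk. *Banach Spaces for Analysts*. Cambridge University Press, 1991.

[22] S. Stich, A. Raj and M. Jaggi. Approximate steepest coordinate descent. *ICML*, 2017.

[23] T. Strohmer and R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. *J. Fourier Anal. Appl.* 15, 2009.

# Supplementary material

1. Appendix A proves the iteration bounds, Lemmas 2.1 and 2.2.
2. Appendix B proves Proposition 2.1 and the upper bounds of Section 1.2.
3. Appendix C proves Proposition 2.2 and the matching lower bounds.
4. Appendix D proves Theorem 3.1.

Throughout we use the identity $\|e_k\|^2-\|e_{k+1}\|^2=\|P_{i_k}e_k\|^2$.

## A Bounds on the number of iterations

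### A.1 Arbitrary rules: the proof of Lemma 2.1

Each greedy step multiplies $\|e_k\|^2$ by at most $1-\mu$. This gives the upper bound.

For the lower bound, let $e_0$ be a unit vector with $\max_i\|P_ie_0\|^2=\mu$, and let $k=T_{\rm opt}(q)$. Some sequence of $k$ indices gives $s:=\|e_k\|\le q$. By Cauchy–Schwarz,
$$1-s\le\langle e_0,e_0-e_k\rangle=\sum_{t<k}\langle P_{i_t}e_0,P_{i_t}e_t\rangle\le\sqrt{k\mu}\,\sqrt{1-s^2}.$$
Hence $k\mu\ge\frac{1-s}{1+s}\ge\frac{1-q}{1+q}$. ∎

### A.2 Independent sampling: the proof of Lemma 2.2

Let $W=\sum_ip_iP_i$, so that $\lambda I\preceq W\preceq I$. Take $\|e_0\|=1$ and set $u_k=\mathbb E\|e_k\|^2$. The inequality $u_{k+1}\le(1-\lambda)u_k$ gives the first upper bound. If $e_0$ is a bottom eigenvector of $W$, then $u_k\ge\|\mathbb Ee_k\|^2=(1-\lambda)^{2k}$. This gives the lower bound.

For the last claim, put $\xi_t=(P_{i_t}-W)e_t$. These are martingale differences, and
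$$e_k=(I-W)^ke_0-\sum_{t<k}(I-W)^{k-1-t}\xi_t .$$
Let $B=(I-W)^s$. A conditional variance is at most the second moment, so
$$\mathbb E\|B\xi_t\|^2\le\mathbb E\|BP_{i_t}e_t\|^2\le\max_i\|BP_i\|^2\,(u_t-u_{t+1}).$$
Since $p_iP_i\preceq W$, we have $\|BP_i\|^2=\|BP_iB\|\le\|BWB\|/p_i$. Also $w(1-w)^{2s}\le1/(2s+1)$ on $[0,1]$. Therefore
$$u_k\le(1-\lambda)^{2k}+\sum_{t<k}\kappa_{k-1-t}(u_t-u_{t+1}),\qquad\kappa_s=\min\Big\{1,\frac1{(2s+1)p_{\min}}\Big\}. \tag{A.1}$$

Choose an integer $J=J(q,\delta)$ with $q^{2+2\delta}+2/J\le q^2$. Set $s=\lceil J/p_{\min}\rceil$ and $k_0=\lceil(1+\delta)\log(1/q)/\lambda\rceil$. Splitting the sum in (A.1) at $t=k-s$ gives, for $k\ge k_0+s$,
$$u_k\le q^{2+2\delta}+\frac1{2J}+(u_{k-s}-u_k).$$
The sequence $u_k$ decreases within $[0,1]$. So one of the values $k=k_0+js$, $1\le j\le J$, has $u_{k-s}-u_k\le1/J$. It follows that $u_{k_0+Js}\le q^2$ for every unit $e_0$. ∎

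## B Comparing the two constants

### B.1 The proof of Proposition 2.1

By the minimax theorem there is $X\succeq0$ with $\operatorname{tr}X=1$ and $\operatorname{tr}(P_iX)\le\lambda_*$ for all $i$. Let $x\sim N(0,X)$.

If $z$ is a centered Gaussian vector with $\mathbb E\|z\|^2=1$, then $\|z\|^2$ is a convex combination of squared standard normals. Jensen's inequality gives
$$\mathbb E\|z\|\ge\sqrt{2/\pi},\qquad\mathbb Ee^{\|z\|^2/4}\le\sqrt2 . \tag{B.1}$$

*The bounds $n$ and $4\log(2m)$.* A top unit eigenvector $v$ of $X$ satisfies $vv^T\preceq nX$, so $\mu\le n\lambda_*$. By (B.1),
$$\mu\le\mathbb E\max_i\|P_ix\|^2\le4\lambda_*\log\sum_i\mathbb Ee^{\|P_ix\|^2/(4\lambda_*)}\le4\lambda_*\log(2m).$$

*A decomposition of $x$.* Give $\bigoplus_i\operatorname{range}P_i$ the norm $|d|=\sum_i\|d_i\|$, and let $\Sigma d=\sum_id_i$. The kernel of $\Sigma$ has dimension $r$. The image of the unit ball under $\Sigma$ has support function $y\mapsto\max_i\|P_iy\|\ge\sqrt\mu\,\|y\|$, so it contains the ball of radius $\sqrt\mu$. Hence we can choose $d=d(x)$ with
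$$\Sigma d=x,\qquad|d|\le\mu^{-1/2}\|x\| .$$
Taking the choice of least Euclidean norm makes $d$ measurable.

Let $\ell_i$ be the $L^2$ projection of $d_i$ onto the linear functions of $x$. It is a centered Gaussian vector in the range of $P_i$, and $\Sigma\ell=x$. Put $s_i=\|\ell_i\|_{L^2}$ and $S=\sum_is_i$. Then
$$1=\mathbb E\|x\|^2=\sum_i\mathbb E\langle\ell_i,P_ix\rangle\le S\sqrt{\lambda_*}. \tag{B.2}$$

*The case $r=0$.* Now $\Sigma$ is injective, so $\ell=d$. By (B.1), $S\le\sqrt{\pi/2}\,\mathbb E|d|\le\sqrt{\pi/(2\mu)}$. With (B.2) this gives $\mu\le\frac\pi2\lambda_*$.

*The general case.* The vector $h=d-\ell$ lies in $\ker\Sigma$. By Auerbach's lemma [21], this space has a basis $h^{(1)},\dots,h^{(r)}$ of norm-one vectors whose coordinate functionals also have norm one. Hence
$$\|h_i\|\le w_i|h|,\qquad w_i=\sum_j\|h_i^{(j)}\|,\qquad\sum_iw_i=r .$$
The $L^2$ norm of $|h|$ is at most $\mu^{-1/2}+S$. Therefore
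$$\sum_i\|d_i\|_{L^2}\le(r+1)(S+\mu^{-1/2}). \tag{B.3}$$

For $s_i>0$ let $z_i=\ell_i/s_i$. For any $t>0$,
$$s_i=\mathbb E\langle d_i,z_i\rangle\le t\,\mathbb E\|d_i\|+\|d_i\|_{L^2}\,\big\|(\|z_i\|-t)_+\big\|_{L^2}.$$
We have $(v-t)_+^2\le\frac4e\,e^{(v^2-t^2)/4}$ for $v\ge0$. By (B.1), the last factor is at most $2e^{-t^2/8}$. Take $t^2=8\log(4r+4)$, sum over $i$ and use (B.3):
$$S\le t\mu^{-1/2}+\tfrac12(S+\mu^{-1/2}).$$
Thus $S\le(2t+1)\mu^{-1/2}$, and (B.2) gives $\mu/\lambda_*\le(2t+1)^2\le C\log(2r+2)$. ∎

### B.2 The upper bounds of Section 1.2

Lemma 2.1 gives
$$\frac{\log(1/q)}\mu\le2\phi(q)\,T_{\rm opt}(q). \tag{B.4}$$
This yields the bound on $T_{\rm GS}$ in Theorem 1.2. Let $p_*$ attain $\lambda_*$. Lemma 2.2 and (B.4) give
$$T_{\rm rand}(q)\le4\phi(q)\frac\mu{\lambda_*}T_{\rm opt}(q)+1 .$$
With Proposition 2.1, this proves (3) and the upper bound in Theorem 1.2.

For (2), take $p_i=(1-\delta_1)p_{*,i}+\delta_1/m$. Then $\lambda(p)\ge(1-\delta_1)\frac2\pi\mu$ and $p_{\min}\ge\delta_1/m$. Apply the last part of Lemma 2.2 with $\delta_1$ in place of $\delta$, and then (B.4). For small $\delta_1$ this is (2).

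For Corollary 1.1 we use a restart observation. If independent sampling or the greedy rule has complexity $T$ at accuracy $q$, then its relative error after $k$ steps is at most $q^{\lfloor k/T\rfloor}$ in root mean square. So
$$\text{it has rate }\log(1/q)/T\text{ with prefactor }1/q. \tag{B.5}$$

Fix $q\in[1/(1+\delta),1)$ and $\delta_1>0$ such that $(1+\delta_1)\pi\phi(q)<\pi+\delta$. The hypothesis of the corollary gives $\gamma T_{\rm opt}(q)\le\log(1/q)+2\delta'$. For small $\delta'$, (2) then gives $\gamma T_{\rm rand}(q)\le(\pi+\delta)\log(1/q)$. Now apply (B.5). ∎

## C Systems on which the greedy rule attains the bounds

### C.1 The base system

**Lemma C.1.** *For each $\delta>0$ there is a basis of unit vectors $a_1,\dots,a_N$ of $\mathbb R^N$ with the following properties.*

*(i) Its constants $\mu_0=\mu$ and $\lambda_0=\lambda_*$ satisfy $2\mu_0/\lambda_0\ge\pi-\delta$.*

*(ii) Let $F$ be a nonempty set of indices, $\sigma\in\{\pm1\}^F$ and $u\notin F$. Let $z$ be the unique vector in $\operatorname{span}\{a_w:w\in F\}$ with $\langle a_w,z\rangle=\sigma_w$ for $w\in F$. Then $\langle a_u,z\rangle\ne0$.*

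*Proof.* Fix a small $\delta_1>0$ and a large $d$. Let the rows $v_1,\dots,v_N$ of $V$ consist of many independent, uniformly random orthonormal bases of $\mathbb R^d$. Then $V^TV=(N/d)I$. For $v$ uniform on the sphere and $z$ a unit vector, $d(\mathbb E|\langle v,z\rangle|)^2\to2/\pi$ as $d\to\infty$. The law of large numbers holds uniformly in $z$ by equicontinuity. So we may fix $V$ with $d/N\le\delta_1$ and
$$\max_{\|\rho\|_\infty\le1}\|V^T\rho\|^2=\max_{\|z\|=1}\Big(\sum_i|\langle v_i,z\rangle|\Big)^2\le\Big(\frac2\pi+\delta_1\Big)\frac{N^2}d .$$

The matrix $(I+VV^T)^{-1}=I-\frac d{N+d}VV^T$ has constant diagonal, say $h$. Choose a square matrix $A$ with $AA^T=(I+VV^T)^{-1}/h$. Its rows are unit vectors. If $\rho=Ax$, then $\|x\|^2=h(\|\rho\|^2+\|V^T\rho\|^2)$. Hence
$$1/\mu\le h(2/\pi+2\delta_1)N^2/d .$$
Now take $\rho=Vg$ with $g$ standard normal. Each $\rho_i$ has variance one, so $\lambda(p)\,\mathbb E\|x\|^2\le1$ for every $p$. Hence $1/\lambda_*\ge hN^2/d$. For small $\delta_1$ this proves (i), with strict inequality.

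In (ii), the vector $z$ is nonzero and does not depend on $a_u$. So (ii) holds for almost every basis of unit vectors. Since $\mu$ and $\lambda_*$ are continuous, a small perturbation gives both properties. ∎

### C.2 The doubled system: the proof of Proposition 2.2

Fix the base system, and let $f_1,\dots,f_N$ be the standard basis of $\mathbb R^N$. Put $\eta=\sqrt\varepsilon$. The new rows are
$$b_{u,\sigma}=\big((\varepsilon+\sigma\eta)a_u,\ \sigma f_u\big)\in\mathbb R^N\times\mathbb R^N,\qquad1\le u\le N,\quad\sigma=\pm1 .$$
They form a basis, because $b_{u,+}+b_{u,-}=(2\varepsilon a_u,0)$. Also $\|b_{u,\sigma}\|^2=1+O(\varepsilon)$. In this subsection, implied constants depend only on the base system. We refer to $u$ as a *pair*.

For an error $e=(y,s)$ define
$$\rho_u=\langle a_u,y\rangle,\qquad\theta_u=\frac{s_u+\eta\rho_u}\varepsilon,\qquad\text{so that}\quad\langle b_{u,\sigma},e\rangle=\varepsilon(\rho_u+\sigma\theta_u).$$
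For any $y$ we can choose $s$ with $\theta=0$. Then $\|P_{u,\sigma}e\|^2\le\varepsilon^2\rho_u^2$ and $\|e\|\ge\|y\|$. This proves $\lambda_*\le\varepsilon^2\lambda_0$.

Now run the greedy rule from $\|e_0\|=1$. Define the scores $B_u=|\rho_u|+|\theta_u|$ and $B=\max_uB_u$. The selected row $(u,\sigma)$ satisfies $|\rho_u+\sigma\theta_u|\ge(1-O(\varepsilon))B$. The step is
$$e\leftarrow e-\varepsilon\beta\,b_{u,\sigma},\qquad\beta=\frac{\rho_u+\sigma\theta_u}{\|b_{u,\sigma}\|^2}.$$
Direct substitution gives three facts.

- **(F1)** After the step, $|\theta_u|=|\rho_u|\le1$.
- **(F2)** Each $\rho_w$ changes by $O(\varepsilon\eta B)$. For $w\ne u$, the change in $\theta_w$ is $1/\eta$ times the change in $\rho_w$, hence $O(\varepsilon B)$.
- **(F3)** The vector $\tilde y=y-\eta\sum_ws_wa_w=y+O(\eta)$ changes by exactly $-\varepsilon^2\beta a_u$.

**The scores are bounded.** Since $\|e\|\le1$, we always have $B=O(1/\varepsilon)$. By (F1) and (F2), a step raises any score by at most $O(1)$. In any $N+1$ consecutive steps some pair is selected twice. At its second selection its score is $O(1)$, and hence so is $B$. Thus $B=O(1)$ at all times after the first $N+1$ steps. We discard those steps. From then on $s=\varepsilon\theta-\eta\rho=O(\eta)$.

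**Most steps are doubled.** Let $L=\lceil1/\eta\rceil$, and take $\varepsilon$ so small that $L>N$. Call a pair *fresh* if it was selected in one of the preceding $L$ steps. Call a step *regular* if it selects a fresh pair. Any $L$ consecutive steps contain at most $N$ irregular ones.

By (F1) and (F2), a fresh pair $v$ has $|\theta_v|=|\rho_v|+O(\eta)$, so $B_v=2|\rho_v|+O(\eta)$. At a regular step selecting $w$, the greedy choice therefore gives
$$\beta=2\rho_w+O(\eta),\qquad2|\rho_w|\ge\max_v|\rho_v|-O(\eta), \tag{C.1}$$
$$|\rho_w|\ge|\rho_v|-O(\eta)\quad\text{for every fresh }v. \tag{C.2}$$
For the first relation, note that $\rho_w+\sigma\theta_w$ is within $O(\eta)$ of either $2\rho_w$ or $0$. In the second case $B=O(\eta)$, so $\rho_w=O(\eta)$ too.

**A comparison across time.** Suppose $u$ is selected at step $k$, and $w$ is selected at a regular step $k'>k$. We claim that
$$|\rho_w(k')|\ge|\rho_u(k)|-O(\Delta),\qquad\Delta=\eta+\varepsilon^2(k'-k). \tag{C.3}$$
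By (F3), every $\rho_v$ varies by $O(\Delta)$ on $[k,k']$. Form a list consisting of $u$ followed by the pairs selected at the regular steps in $(k,k']$. Successive entries are at most $N+1$ steps apart, so each is fresh when the next is selected. By (C.2), the value $|\rho_v(k)|$ drops by at most $O(\Delta)$ from one entry $v$ to the next. Erasing loops leaves a list from $u$ to $w$ with at most $N$ entries. This proves (C.3).

**The limiting path.** Suppose the bound on $T_{\rm GS}(q)$ fails. Then there are $\tau>\log(1/q)/(2\mu_0)$ and greedy runs, along a sequence $\varepsilon\to0$, with $\|e_k\|>q$ for $k\le\tau/\varepsilon^2$.

Use the time $t=\varepsilon^2k$. By (F3) and the Arzelà–Ascoli theorem, along a subsequence $y$ converges uniformly on $[0,\tau]$ to a Lipschitz path with $q\le\|y(t)\|\le1$. Put mass $\varepsilon^2$ at the time of each regular step selecting $w$. Along a further subsequence these measures converge weakly to measures $\nu_w$, whose sum is Lebesgue measure. By (F3) and (C.1),
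$$dy=-2\sum_w\rho_wa_w\,d\nu_w,\qquad d\|y\|^2=-4\sum_w\rho_w^2\,d\nu_w . \tag{C.4}$$
Let $S_w$ be the support of $\nu_w$. By (C.1),
$$2|\rho_w|\ge\max_v|\rho_v|\ge q\sqrt{\mu_0}\quad\text{on }S_w. \tag{C.5}$$

Call $u$ *active* on an open interval if it is selected there for infinitely many terms of the subsequence. If $u$ is active on every open subinterval of an open interval $I$, then
$$|\rho_w(t)|\ge|\rho_u(t)|\quad\text{for all }w\text{ and all }t\in I\cap S_w. \tag{C.6}$$
Indeed, for small $h>0$, the pair $u$ is selected in $(t-2h,t-h)$ for infinitely many $\varepsilon$. The pair $w$ is selected at a regular step in $(t-h,t+h)$ for all small $\varepsilon$. Apply (C.3), and let $\varepsilon\to0$ and then $h\to0$.

**Every pair is active on every interval.** Suppose $u$ is not active on $I$. By (F2) and the boundedness of $\theta_u$, the quantity $\rho_u$ varies by $O(\eta)$ on $I$. So its limit is constant there.

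The sets $S_w$ are closed. After shrinking $I$ at most $N$ times, each of them either contains $I$ or misses it. Let $F=\{w:I\subset S_w\}$. Then $F\ne\emptyset$ and $u\notin F$. Each $w\in F$ is active on every subinterval of $I$. By (C.6), the functions $|\rho_w|$, $w\in F$, coincide on $I$. By (C.5), their signs $\sigma_w$ are constant.

Take $t_1<t_2$ in $I$. By (C.4), $y(t_2)-y(t_1)$ lies in $\operatorname{span}\{a_w:w\in F\}$. It is therefore a multiple of the vector $z$ in Lemma C.1(ii). It is nonzero, since $\|y\|$ strictly decreases by (C.4) and (C.5). It is orthogonal to $a_u$, since $\rho_u$ is constant. This contradicts Lemma C.1(ii).

**Conclusion.** Now (C.6) holds for every $u$, with $I=(0,\tau)$. So $\rho_w^2=\max_u\rho_u^2\ge\mu_0\|y\|^2$ for $\nu_w$-almost every time. By (C.4), $\|y(\tau)\|\le e^{-2\mu_0\tau}<q$, a contradiction. ∎

### C.3 The lower bounds of Section 1.2

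*Theorem 1.1(b) and Corollary 1.1.* On the doubled systems, Lemma 2.2 gives
$$\liminf_{\varepsilon\to0}\varepsilon^2T_{\rm rand}(q)\ge\frac{\log(1/q)}{\lambda_0}.$$
With Proposition 2.2, $\liminf T_{\rm rand}(q)/T_{\rm GS}(q)\ge2\mu_0/\lambda_0\ge\pi-\delta$. Also $T_{\rm GS}(q)\to\infty$ by (3).

By (B.5), the greedy rule has rate $(2\mu_0-o(1))\varepsilon^2$ with any fixed prefactor greater than one. The bound $u_k\ge(1-\lambda)^{2k}$ of Appendix A.2 shows that independent sampling has rate at most $(\lambda_0+o(1))\varepsilon^2$, whatever the prefactor. So $\pi$ is optimal in Corollary 1.1.

*Theorem 1.2.* Lemma 2.1 always gives $T_{\rm rand}(1/2)\ge cT_{\rm GS}(1/2)$. We may therefore assume that $n$ and $m-n$ are large. Let $d$ be the largest integer with $d\le n-1$ and $2\cdot5^d\le m-n$. Then $d\asymp\min\{n,\log(m-n+2)\}$.

Let $\mathcal N$ be a $\frac12$-net of the unit sphere of $\mathbb R^d$ with at most $5^d$ points. In $\mathbb R^d\times\mathbb R\times\mathbb R^{n-d-1}$, take as rows the vectors $(\varepsilon v,\pm\sqrt{1-\varepsilon^2},0)$ for $v\in\mathcal N$, together with the last $n-d-1$ coordinate vectors. Repeat rows until there are $m$.

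If all residuals of $x$ are at most one in absolute value, then for small $\varepsilon$ we have $\|x\|^2\le4/\varepsilon^2+4+n$. Thus $\mu\ge\varepsilon^2/5$ for small $\varepsilon$. Taking the trace over the first factor gives $\lambda_*\le\varepsilon^2/d$. Lemmas 2.1 and 2.2 now give $T_{\rm rand}(1/2)\ge cd\,T_{\rm GS}(1/2)$. ∎

## D Gaussian systems: the proof of Theorem 3.1

We use standard concentration and covering estimates [7], together with three published results.

- *Singular values* [2, Theorem II.13]. With probability at least $1-2e^{-t^2/2}$, all singular values of $G$ lie in $[\sqrt m-\sqrt n-t,\ \sqrt m+\sqrt n+t]$.
- *Kashin's theorem* [3, 12]. For $\alpha\in(0,1)$ there is $c_\alpha>0$ such that, with probability at least $1-e^{-c_\alpha m}$, a uniformly random subspace of $\mathbb R^m$ of codimension at least $\alpha m$ satisfies $\|z\|_1\ge c_\alpha\sqrt m\|z\|_2$ for all its elements.
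- *Šidák's inequality* [6]. A centered Gaussian vector $Z$ satisfies $\Pr(\max_i|Z_i|\le t)\ge\prod_i\Pr(|Z_i|\le t)$.

We may assume $n$ is large. Let $\lambda$ be the value of $\lambda(p)$ for uniform $p$. Taking the trace gives $\lambda\le1/n$. By Lemmas 2.1 and 2.2, part (a) reduces to showing $\mu/\lambda\asymp\log(2m/n)$.

With the stated probability, all rows of $G$ have norm in $[\sqrt n/2,2\sqrt n]$. On this event,
$$\mu\asymp\frac1n\min_{\|x\|=1}\|Gx\|_\infty^2,\qquad\lambda\asymp\frac{\sigma_{\min}(G)^2}{mn}. \tag{D.1}$$
Let $K$ be a large absolute constant.

**Part (a) for $m\le Kn$.** Since $\mu\ge\lambda$, it suffices to show $\mu\le C\lambda$. Let $u$ be the left singular vector for $\sigma_{\min}(G)$. By orthogonal invariance, $\ker G^T\oplus\mathbb Ru$ is a uniformly random subspace of codimension $n-1$. Kashin's theorem gives $\|u-h\|_1\ge c\sqrt m$ for all $h\in\ker G^T$.

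By duality there is $\rho=Gx$ with $\|\rho\|_\infty\le1$ and $\langle\rho,u\rangle\ge c\sqrt m$. Since $\langle\rho,u\rangle\le\sigma_{\min}(G)\|x\|$, (D.1) gives $\mu\le C\lambda$.

**Part (a) for $m>Kn$.** With the stated probability, the singular values lie in $[\sqrt m/2,2\sqrt m]$, so $\lambda\asymp1/n$. It remains to show $\mu\asymp\log(m/n)/n$. This is the classical estimate for the inradius of a Gaussian polytope [5], and we recall the argument.

For the upper bound, let $a_i$ be the normalized rows, let $g$ be an independent standard normal vector, and put $t^2=2\log(16m/n)$. Šidák's inequality gives
$$\Pr\nolimits_g\big(\max_i|\langle a_i,g\rangle|\le t\big)\ge(1-e^{-t^2/2})^m\ge e^{-n/8}.$$
On the other hand, $\Pr(\|g\|^2\le n/4)\le e^{-n/4}$. So some $g$ with $\|g\|^2>n/4$ has all residuals at most $t$ in absolute value. Hence $\mu\le4t^2/n$.

For the lower bound, put $t^2=\frac18\log(m/n)$. For a fixed unit $x$, each entry of $Gx$ exceeds $2t$ in absolute value with probability at least $c\sqrt{n/m}$. By Chernoff's inequality, at least $c\sqrt{mn}$ entries do so, except with probability $e^{-c\sqrt{mn}}$. For large $K$, a union bound extends this to a $\sqrt{n/m}$-net of the sphere, which can be taken of size at most $(3\sqrt{m/n})^n$.

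If $x'$ is the net point nearest to a unit vector $x$, then $\|G(x-x')\|^2\le4n$. So at most $4n/t^2<c\sqrt{mn}$ entries change by more than $t$. Hence $\|Gx\|_\infty\ge t$ for every unit $x$, and (D.1) applies.

**Part (b).** Now all row norms are $(1+o(1))\sqrt n$ in probability, so (D.1) holds with factors $1+o(1)$. Take $x=G^{-1}\operatorname{sign}(u)$. The vector $u$ is uniform on the sphere up to sign, so $\|u\|_1^2/n\to2/\pi$. Since $\|x\|\ge\|u\|_1/\sigma_{\min}(G)$, we get $\mu\le(\pi/2+o(1))\lambda$.

The distance from the first row of $G$ to the span of the others is the absolute value of a standard normal, and it bounds $\sigma_{\min}(G)$ from above. Hence $n\lambda\to0$ in probability. The additive term in the last part of Lemma 2.2 is thus $o(1/\lambda)$, and (B.4) completes the proof.

**Part (c).** After $k$ steps, $e_0-e_k$ lies in the span of $k$ rows. If $\|e_k\|\le\|e_0\|/2$, the projection of $e_0$ onto this span has squared norm at least $\frac34\|e_0\|^2$. For a fixed set of $k\le n/4$ rows the span is uniformly random, so this has probability at most $2e^{-c_0n}$ for an absolute $c_0>0$. If $k\le cn/\log(2m/n)$ with $c$ small, then $\binom mk\le e^{c_0n/2}$. A union bound finishes the proof. ∎
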